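\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{Theorem}{Theorem}[subsection]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Definition}{Definition}[subsection]
\newtheorem{Remark}{Remark}[subsection]
\newtheorem{Example}{Example}[subsection]
\def\Proof{\par\noindent{\bf Proof: }}
\def\Done{\hfill\rule{0.5em}{0.5em}\par\medskip}
\def\Case#1{\par\noindent Case {\em(#1)}: }

\def\VA{\mathbf{A}}\def\VB{\mathbf{B}}\def\VC{\mathbf{C}}\def\VD{\mathbf{D}}
\def\VF{\mathbf{F}}\def\VM{\mathbf{M}}\def\VP{\mathbf{P}}\def\VS{\mathbf{S}}
\def\cG{\mathcal{G}}\def\cH{\mathcal{H}}\def\cO{\mathcal{O}}\def\cV{\mathcal{V}}
\def\Sh{\mathsf{sh}}\def\St{\mathsf{st}}\def\Free{\mathsf{Free}}
\def\Res{\mathbin{\upharpoonright}}
\def\LLm{\mbox{\bf{\L}L}_{\mbox{\bf m}}}
\def\LLi{\mbox{\bf{\L}L}_{\mbox{\bf i}}}

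\title{On Free Hoops and Amalgamation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hoops are the algebraic models of a logic contained in both intuitionistic
logic and {\L}ukasiewicz logic. We prove a McNaughton theorem for hoops,
describing the free hoop on $n$ generators as an algebra of piecewise linear
functions on an explicit Kripke model. This solves a problem of Arthan and
Oliva. The theorem also gives the free bounded hoops and the free commutative
integral GBL-algebras, bounded or not. Using the model, we show that the
identities of hoops in $n$ variables are decidable in polynomial time for
$n=1$ and are coNP-complete for each fixed $n\ge2$. We then prove that all four
varieties, and the variety of all commutative GBL-algebras, have the
amalgamation property. Hence intuitionistic {\L}ukasiewicz logic, with or
without disjunction, has deductive interpolation. In contrast with
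intuitionistic logic, it does not have uniform deductive interpolation.
\end{abstract}

\section{Introduction}

Hoops and bounded hoops model the minimal and intuitionistic versions, $\LLm$
and $\LLi$, of {\L}ukasiewicz logic. When disjunction is added, the models are
the commutative integral GBL-algebras. Arthan and Oliva~\cite{AO} end their
study of provability in $\LLm$ and $\LLi$ by asking for a tractable description
of the free hoop on $n$ generators, and by suggesting that the decision problem
may become easier when the number of variables is fixed. In this paper we answer
both questions. With the same tools we settle the amalgamation problem for hoops
and commutative GBL-algebras.

Section~\ref{sec:background} fixes the notation and states the results that we
take from the literature. In Section~\ref{sec:points} we show that the amount
by which the Wajsberg identity fails provides definition by cases in every
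Kripke model. The rest of the paper depends on this.

Section~\ref{sec:free} describes the free algebras. Descriptions are known for
several special classes: MV-algebras and Wajsberg hoops \cite{McN,AP},
BL-algebras \cite{AB}, Brouwerian semilattices and Heyting algebras
\cite{Koh,Bel,KS}, and certain $k$-potent algebras \cite{BB}. Each of these
classes is generated by chains or has bounded potency. We need neither
assumption. Theorem~\ref{thm:free} says that an element of the free algebra is
given by choosing a McNaughton function for each of finitely many combinatorial
{\em shapes}, and that these choices are independent of one another. As an
application we determine the complexity of the identities of hoops in any fixed
number of variables. The best upper bound previously known to us was the
general PSPACE bound that follows from the work of Bova and Montagna~\cite{BM}.

Section~\ref{sec:amalg} is about amalgamation. Montagna~\cite{Mon} proved the
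amalgamation property for BL-algebras, Metcalfe, Montagna and
Tsinakis~\cite{MMT} treated several further classes of GBL-algebras, and Fussner
and Santschi~\cite{FS} found all the varieties of BL-algebras and basic hoops
that have the property. As far as we know, the question has remained open for
hoops and for commutative GBL-algebras in general. Theorem~\ref{thm:ap} and
Corollary~\ref{cor:cgbl} answer it positively. We deduce deductive
interpolation, and we give an example in three variables showing that the
interpolants cannot be chosen uniformly.

\section{Background}\label{sec:background}

We use the additive notation of~\cite{AO}: $0$ is truth, $+$ is conjunction and
larger elements are logically stronger.

\subsection{Four Varieties}

\begin{Definition}
A {\em hoop} is a commutative monoid $(H;0,+)$ with a binary operation $\to$
such that:
\[
x\to x=0,\qquad x+y\to z=x\to y\to z,\qquad x+(x\to y)=y+(y\to x).
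\]
\end{Definition}
Here $+$ binds more tightly than $\to$, and $x\to y\to z$ means $x\to(y\to z)$.
A hoop is partially ordered by putting $x\ge y$ iff $x\to y=0$. The least
element is $0$, and $x+y\ge z$ iff $x\ge y\to z$. We will use the following
consequences without comment:
\[
x\to y\le y\le x+(x\to y),\qquad (x\to y)\to y\le x.
\]

Let $\cH$ be the variety of hoops. Let $\cG$ be the variety of hoops with an
extra operation $x\sqcap y$ giving the greatest lower bound of $x$ and $y$. This
operation models disjunction, and the members of $\cG$ are the commutative
integral GBL-algebras with their order reversed. By residuation, $+$ distributes
over $\sqcap$. The {\em bounded} varieties $\cH_1$ and $\cG_1$ are obtained by
adding a constant $1$ for a greatest element.

Throughout, $\cV$ is any one of $\cH$, $\cH_1$, $\cG$ and $\cG_1$. The words
``algebra'' and ``term'' refer to $\cV$, while a {\em hoop term} uses only $0$,
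$+$ and $\to$. We write $s\vdash t$ if $s=0$ implies $t=0$ in every algebra.
This is the consequence relation of the logic of $\cV$.

An {\em ideal} is a downwards closed submonoid. In all four varieties,
congruences correspond to ideals: $I$ identifies $x$ and $y$ iff it contains
$x\to y$ and $y\to x$.

An {\em MV-chain} is an interval $[0,1]$, with $1>0$, in a linearly ordered
abelian group, under the operations $\min(1,x+y)$ for $+$, $\max(0,y-x)$ for
$x\to y$ and $\min(x,y)$ for $\sqcap$. Its only idempotents are $0$ and $1$, and
it satisfies the {\em Wajsberg identity} $(x\to y)\to y=(y\to x)\to x$.
Embeddings of MV-chains are required to preserve $1$. From now on $[0,1]$ means
the real interval. A {\em McNaughton function} on a cube $[0,1]^k$ is a
continuous function into $[0,1]$ with finitely many affine pieces, each having
integer coefficients. At a corner of the cube its value is $0$ or $1$.

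\subsection{Poset Products}

Let $W$ be a poset, whose elements we call {\em nodes}, and let an MV-chain
$\VM_w$ be given for each node $w$. For nodes, ``above'' and ``below'' are always
meant strictly. The {\em poset product} $\VP(W)$ of Jipsen and
Montagna~\cite{JM09} comprises those $f\in\prod_wM_w$ such that $f(w)=1$ unless
$f$ vanishes above $w$. The operations $0$, $1$, $+$ and $\sqcap$ are pointwise,
and
\[
(f\to g)(w)=
\begin{cases}
f(w)\to g(w)&\text{if $f(u)\ge g(u)$ for all $u>w$,}\\
1&\text{otherwise.}
\end{cases}
\]
The first case applies exactly when $f\to g$ vanishes above $w$. The algebra
$\VP(W)$ belongs to $\cG_1$, and we regard it as a member of $\cV$. See
\cite{BM,LOR,Fus} for its reading as a Kripke semantics. The {\em support} of
$f$ is the set of nodes where $f\neq0$. It is a down-set of $W$.

We rely on four known facts.

\begin{description}
\item[(F1)] \cite{BF} A non-trivial subdirectly irreducible hoop is the ordinal
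sum of a non-trivial linearly ordered Wajsberg hoop $\VS$ and a hoop $\VF$. That
is, it is the union of these subhoops, $S\cap F=\{0\}$, and $s<f=s+f=s\to f$
whenever $s\in S$ and $0\neq f\in F$. If $\VS$ has a greatest element, it is an
MV-chain. In any case it is a subhoop of an MV-chain.

\item[(F2)] \cite{BF,JM09} A quasi-identity that fails in $\cV$ fails in some
$\VP(W)$ with $W$ finite and every $\VM_w$ equal to $[0,1]$.\footnote{$\cH$ and
$\cG$ are generated as quasivarieties by their finite members, and these are
poset products of finite MV-chains. For $\cH_1$ and $\cG_1$, treat $1$ as a
variable $e$, add the premises $e+e=e$ and $e\ge x_i$, and pass to the
subalgebra $\{x\mid x\le e\}$ of a finite counterexample.}

\item[(F3)] \cite{McN,AP,CDM} Terms define McNaughton functions in $[0,1]$, and
every McNaughton function that vanishes at the origin is defined by a hoop term.
Any finite set of McNaughton functions on a cube is affine on the simplices of
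some common triangulation with rational vertices.

\item[(F4)] \cite{Pie,Mun} Two MV-chains with a common MV-subchain embed in a
third MV-chain by embeddings that agree on that subchain.
\end{description}

\section{Points and Restrictions}\label{sec:points}

In this section we abstract the properties of evaluation at a node. We then use
them to analyse a term that cuts an element down to a chosen part of its
support.

\subsection{Points}

\begin{Definition}
A {\em point} $p$ of an algebra $\VA$ comprises an ideal $I_p$, an MV-chain
$\VM_p$ and a function $h_p:A\to M_p$ such that:
\begin{description}
\item[(P1)] $h_p$ preserves every operation of the signature other than $\to$;
\item[(P2)] $h_p(a)=1$ if $a\notin I_p$;
\item[(P3)] $h_p(a\to b)=h_p(a)\to h_p(b)$ if $a\to b\in I_p$.
\end{description}
The {\em kernel} of $p$ is $K_p=h_p^{-1}(0)$. An element is {\em critical} at $p$
if it lies in $I_p\setminus K_p$.
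\end{Definition}

By (P3), $h_p$ is monotone, so $K_p$ is an ideal, and $K_p\subseteq I_p$ by (P2).
A point restricts to a point of any subalgebra. Each node $w$ gives a point of
$\VP(W)$: the ideal comprises the functions that vanish above $w$, and the
function is evaluation at $w$. The next lemma is a local form of the embedding
argument of~\cite{JM10}.

\begin{Lemma}\label{lma:exist}
If $J$ is an ideal of $\VA$ and $c\notin J$, then there is a point $p$ with
$J\subseteq K_p$ at which $c$ is critical.
\end{Lemma}
\Proof
Let $K$ be maximal among the ideals that contain $J$ and omit $c$, and write
$\bar a$ for the image of $a$ in $\VA/K$. Every non-zero ideal of $\VA/K$
contains $\bar c$. So the hoop $\VA/K$ is the ordinal sum of $\VS$ and $\VF$ as in
(F1), and $\bar c$ lies in the ideal $S$. Let $\VM_p$ be an MV-chain containing
$\VS$, equal to $\VS$ if $\VS$ has a greatest element. Put
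$I_p=\{a\mid\bar a\in S\}$, and let $h_p(a)$ be $\bar a$ for $a\in I_p$ and $1$
otherwise. Then $K_p=K$, $c$ is critical and (P2) holds.

Clearly $h_p$ preserves $0$ and $+$. If $\bar a$ is an upper bound for $S$, then
it is outside $S$ or is the greatest element of $S$, so $h_p(a)=1$. This shows
that $h_p$ preserves $1$, and that it preserves $a\sqcap b$ when $a,b\notin I_p$.
If $a$ or $b$ is in $I_p$, then $\bar a$ and $\bar b$ are comparable, and again
$a\sqcap b$ is preserved.

For (P3), let $a\to b\in I_p$. If $a\in I_p$, then $b\in I_p$ and the equation
holds in $\VS$. If $a\notin I_p$, then $\bar a\to\bar b=0$, either because
$\bar b\in S$ or because $\bar a\to\bar b\in S\cap F$. So both sides of the
equation are $0$.
\Done

\subsection{Definition by Cases}

Define:
\[
z\Res y\;=\;((z\to y)\to y)\to((y\to z)\to z).
\]
In a linearly ordered hoop, failure of the Wajsberg identity detects that two
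elements lie in different ordinal summands. This idea is due to Aglian\`o and
Montagna~\cite{AM} and underlies the description of free BL-algebras
in~\cite{AB}. We need to know exactly what $z\Res y$ does in an arbitrary hoop.

\begin{Lemma}\label{lma:res}
Let $p$ be a point of $\VA$ and let $b,c\in A$. Then $c\Res b$ is critical at $p$
iff $c$ is critical at $p$ and $b\notin I_p$. When this is so,
$h_p(c\Res b)=h_p(c)$.
\end{Lemma}
\Proof
Drop the subscript $p$. Write $\alpha=(c\to b)\to b$, $\beta=(b\to c)\to c$ and
$r=\alpha\to\beta=c\Res b$. Each of $\alpha$, $\beta$, $b\to c$ and $r$ is at
most $c$.
\Case{i} $c\in I$, $b\in I$. On $I$, $h$ is a hoop homomorphism into a Wajsberg
hoop, so $h(r)=0$.
\Case{ii} $c\in I$, $b\notin I$. As $b\le c+(c\to b)$, we have $c\to b\notin I$,
so $h(\alpha)=1\to1=0$. Also $h(b\to c)=1\to h(c)=0$, so $h(\beta)=h(c)$. Hence
$r\in I$ and $h(r)=h(c)$.
\Case{iii} $c\notin I$. We assume $r\in I$ and show that $h(r)=0$. If
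$\alpha\notin I$, then $h(r)=1\to h(\beta)=0$. If $\alpha\in I$, then
$\beta\in I$, since $\beta\le\alpha+r$. As $c\le(b\to c)+\beta$, it follows that
$b\to c\notin I$. So $h(\beta)=1\to h(c)=0$, and $h(r)=0$.
\Done

Now suppose that each node of $W$ has only finitely many nodes above it. The
{\em critical nodes} of $f\in\VP(W)$, i.e., the nodes at which $f$ is critical,
are the maximal nodes of its support. These nodes and the values of $f$ on them
determine $f$. For a set $X$ of critical nodes of $f$, the {\em restriction}
$f|X$ is the element of $\VP(W)$ that agrees with $f$ on $X$, is $1$ at nodes
below a member of $X$ and is $0$ elsewhere. Its set of critical nodes is $X$.

\begin{Lemma}\label{lma:cases}
Let $W$ be as above and let $f,g,g_1,\ldots,g_k\in\VP(W)$.
\begin{enumerate}
\item[(i)] $f\Res g$ is the restriction of $f$ to those of its critical nodes
above which $g$ does not vanish.
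\item[(ii)] $(f|X)\to(f|Y)=f|(Y\setminus X)$.
\item[(iii)] If $X$ comprises the critical nodes $w$ of $f$ satisfying a given
Boolean combination of the conditions ``$g_i$ vanishes above $w$'', then $f|X$
lies in the subhoop generated by $f,g_1,\ldots,g_k$.
\end{enumerate}
\end{Lemma}
\Proof
{\em(i)} is Lemma~\ref{lma:res} applied at each node. For {\em(ii)}, the critical
nodes of any $a\to b$ are the maximal nodes at which $b>a$, and its value there
is $b-a$. Take $a=f|X$ and $b=f|Y$. On $Y\setminus X$ we have $a=0$ and $b=f>0$.
Any node at which $b>a$ lies at or below some $y\in Y$, and $y\notin X$, since
$a\ge b$ at and below the nodes of $X\cap Y$. So the maximal such nodes are those
of $Y\setminus X$. Finally, {\em(iii)} follows from {\em(i)} and {\em(ii)}.
\Done

\section{Free Algebras}\label{sec:free}

In this section we fix $n\ge1$, terms have their variables among
$x_1,\ldots,x_n$, and every $\VM_w$ is $[0,1]$. We first construct one Kripke
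model in which the variables generate the free algebra, following the pattern
of the universal models of intuitionistic logic \cite{Koh,Bel}. We then identify
the functions on this model that are defined by terms.

\subsection{The Universal Model}

A {\em model} is a poset $W$ with chosen elements $x_1,\ldots,x_n\in\VP(W)$. Each
term then denotes a function on $W$. The {\em label} of a node $w$ is
$(x_1(w),\ldots,x_n(w))$. An up-set of a model is a model, and terms keep their
values when we pass to it.

Let $U$ be a finite model, possibly empty. The labels available for a new node
placed below all of $U$ form a face of the cube:
\[
Q_U=\{a\in[0,1]^n\mid a_i=1\text{ whenever $x_i$ does not vanish on $U$}\}.
\]
Let $e_U$ be the corner of $Q_U$ at which all the remaining coordinates are $0$.
For a term $t$ and $a\in Q_U$, let $t_U(a)$ be the value of $t$ at such a new node
with label $a$. The four varieties are distinguished by which finite models we
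call {\em plain}:
\begin{center}
\begin{tabular}{|c|l|}\hline
$\cH$ & all finite models\\\hline
$\cH_1$ & those that are non-empty\\\hline
$\cG$ & those that are empty or have a least node\\\hline
$\cG_1$ & those that have a least node\\\hline
\end{tabular}
\end{center}

\begin{Lemma}\label{lma:local}
Let $U$ be a finite model and $t$ a term.
\begin{enumerate}
\item[(i)] $t_U$ is obtained by replacing with $1$ each maximal subterm of $t$
that does not vanish on $U$, and evaluating the result in $[0,1]$.
\item[(ii)] If $U$ is plain, then $t_U(e_U)=0$ iff $t$ vanishes on $U$.
\end{enumerate}
\end{Lemma}
\Proof
{\em(i)} follows from (P1)--(P3) at the new node. In particular, $t_U=1$ if $t$
does not vanish on $U$. For {\em(ii)}, we assume that $t$ vanishes on $U$ and show
$t_U(e_U)=0$ by induction on $t$. This is clear for $0$, variables and sums. The
case $t=1$ does not arise, as plain models are non-empty in the bounded
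varieties. If $t=r\to s$, then either $r$ does not vanish on $U$, so that
$r_U=1$, or $r$ and $s$ both vanish on $U$, so that $s_U(e_U)=0$. If
$t=r\sqcap s$, then $U$ is empty or has a least node, so one of $r$ and $s$
vanishes on $U$.
\Done

Thus nothing is gained by placing the label $e_U$ below a plain model $U$. The
universal model makes every other extension exactly once.

\begin{Definition}
Let $W^0$ be the empty model. The nodes of $W^{k+1}$ are the pairs $(U,a)$, where
$U$ is a finite up-set of $W^k$, $a\in Q_U$, and $a\neq e_U$ if $U$ is plain. The
label of $(U,a)$ is $a$ and the nodes above it are the members of $U$. Each $W^k$
is an up-set of $W^{k+1}$, and the {\em universal model} $W_n$ is their union.
\end{Definition}

\begin{Lemma}\label{lma:universal}
The subalgebra $\Free_n$ of $\VP(W_n)$ generated by $x_1,\ldots,x_n$ is the free
algebra of $\cV$ on these generators.
\end{Lemma}
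\Proof
The identity $s=t$ is equivalent to $(s\to t)+(t\to s)=0$. So, by (F2), it is
enough to find, for each finite model $N$, a finite up-set $U$ of $W_n$ on which
exactly the same terms vanish. We use induction on the size of $N$. If $N$ has no
least node, it is a union of smaller up-sets, and we take the union of the
corresponding up-sets of $W_n$.

Otherwise, let $a$ be the label of the least node, let $N'$ be the rest of $N$,
and let $U'$ correspond to $N'$. By Lemma~\ref{lma:local}{\em(i)},
$t_{N'}=t_{U'}$ for all $t$. Hence $t$ vanishes on $N$ iff $t_{U'}(a)=0$. If
$(U',a)$ is a node of $W_n$, we add it to $U'$ to get $U$. If not, then $U'$ is
plain and $a=e_{U'}$, and $U=U'$ will do by Lemma~\ref{lma:local}{\em(ii)}.
\Done

\subsection{Shapes}

A term can use only a finite amount of information about the nodes above a given
node. We now say what information this is, in a way that makes no reference to
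terms.

Let $\Sigma$ be a triangulation of $[0,1]^n$ with rational vertices. It induces a
triangulation of each face of the cube. For a vertex $v$, let $\lambda_v$ be the
function that is $1$ at $v$, is $0$ at the other vertices and is affine on each
simplex. The {\em open star} $\St(v)$ is the set where $\lambda_v>0$.

\begin{Definition}
We define finite families $\cO_0\subseteq\cO_1\subseteq\cdots$ of down-sets of
$W_n$. Once $\cO_d$ is defined, the {\em $d$-shape} of a finite up-set $U$ of
$W_n$ is
\[
\Sh_d(U)=\{O\in\cO_d\mid O\cap U\neq\emptyset\},
\]
and a $d$-shape is {\em plain} if it is the $d$-shape of some plain $U$.
\begin{itemize}
\item $\cO_0$ comprises the supports of $x_1,\ldots,x_n$ and, in the bounded
varieties, $W_n$ itself. Thus $Q_U$ and $e_U$ depend only on $S=\Sh_d(U)$, and we
write them as $Q_S$ and $e_S$.
\item $\cO_{d+1}$ comprises the members of $\cO_d$ and the down-sets $O(S,v)$
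generated by
\[
\{(U,a)\in W_n\mid\Sh_d(U)=S,\ a\in\St(v)\},
\]
where $S$ is a $d$-shape, $v$ is a vertex of $\Sigma$ in $Q_S$, and $v\neq e_S$ if
$S$ is plain.
\item For $\cG$ and $\cG_1$, we also close each $\cO_d$ under binary
intersections as it is formed.
\end{itemize}
\end{Definition}

\begin{Lemma}\label{lma:plain}
Let $S$ be a $d$-shape.
\begin{enumerate}
\item[(i)] If $S$ is plain, then every $U$ of shape $S$ contains a plain up-set
of shape $S$.
\item[(ii)] If $S$ is not plain and each member of $\cO_d$ is the support of a
term, then there is a term $c$ such that, for every $U$ of shape $S$, $c$ vanishes
on $U$ and $c_U=1$.
\end{enumerate}
\end{Lemma}
\Proof
{\em(i)}: For $\cH$ and $\cH_1$, the shape of $U$ determines whether $U$ is plain,
so $U$ itself will do. For $\cG$ and $\cG_1$, if $S$ is empty, then the variety is
$\cG$ and the empty up-set will do. Otherwise $S$ is the shape of an up-set with
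a least node. That node lies in every member of $S$, so $\bigcap S\in S$. Hence
$U$ has a node in $\bigcap S$, and this node generates a plain up-set of shape
$S$.

{\em(ii)}: If $S$ is empty, then the empty model is not plain, so the variety is
bounded. Then only the empty up-set has shape $S$, and we take $c=1$. If $S$ is
not empty, then some non-empty model is not plain, so $\sqcap$ is in the
signature. Let $c=t_1\sqcap\cdots\sqcap t_k$, where the supports of the $t_i$ are
the members of $S$. No $t_i$ vanishes on $U$, so $c_U=1$. A node of $U$ at which
$c\neq0$ would generate a plain up-set of shape $S$, so there is no such node.
\Done

\subsection{A McNaughton Theorem}

\begin{Definition}
A {\em McNaughton family} of depth $d$ over $\Sigma$ assigns to each $d$-shape $S$
a McNaughton function $g_S$ on the face $Q_S$, subject only to $g_S(e_S)=0$ when
$S$ is plain. The family {\em defines} the element $f$ of $\VP(W_n)$ given by the
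recursion:
\[
f(U,a)=
\begin{cases}
g_{\Sh_d(U)}(a)&\text{if $f$ vanishes on $U$,}\\
1&\text{otherwise.}
\end{cases}
\]
\end{Definition}

If $g_{\Sh_d(U)}(a)>0$, then $f(U,a)>0$, and every critical node of $f$ is of
this kind. So the support of $f$ is the down-set generated by
\[
\{(U,a)\in W_n\mid g_{\Sh_d(U)}(a)>0\}.\tag{$\dagger$}
\]

\begin{Theorem}\label{thm:free}
In each of the varieties $\cH$, $\cH_1$, $\cG$ and $\cG_1$, the free algebra
$\Free_n$ comprises exactly the functions on $W_n$ that are defined by McNaughton
families.
\end{Theorem}
\Proof
{\em Families give terms.} Fix $\Sigma$. Assume for the moment that every member
of $\cO_d$ is the support of a term, and let $(g_S)$ be a family of depth $d$
defining $f$.

For each $d$-shape $S$ we first find a term $s_S$ such that, for every $U$ of
shape $S$, $s_S$ vanishes on $U$ and $(s_S)_U=g_S$. The coordinates of $Q_S$ are
the variables that vanish on such a $U$. A hoop term in these variables vanishes
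on $U$, as do all its subterms. So if $g_S(e_S)=0$, (F3) and
Lemma~\ref{lma:local}{\em(i)} provide $s_S$. Otherwise $g_S(e_S)=1$ and $S$ is not
plain. We then take such a hoop term $s'$ for $1-g_S$ and put $s_S=s'\to c$, with
$c$ as in Lemma~\ref{lma:plain}{\em(ii)}.

Let $r_S$ be the restriction of $s_S$ to those of its critical nodes $(U,a)$ for
which $\Sh_d(U)=S$. By our assumption and Lemma~\ref{lma:cases}{\em(iii)},
$r_S\in\Free_n$. We claim that
\[
f=\sum_Sr_S.
\]
Consider a node $(U,a)$ and suppose inductively that the two sides agree on $U$.
If they do not vanish on $U$, both are $1$ at $(U,a)$. If they do, then every
$r_S$ vanishes on $U$. So $r_S(U,a)\neq0$ only if $(U,a)$ is a critical node of
$r_S$, which requires $S=\Sh_d(U)$. For this $S$, the term $s_S$ vanishes on $U$
and has the value $g_S(a)$ at $(U,a)$. Hence $r_S(U,a)=g_S(a)=f(U,a)$, proving the
claim.

We discharge the assumption by induction on $d$. Since the support of
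$r\sqcap s$ is the intersection of the supports of $r$ and $s$, it holds for
$d=0$, and in the inductive step we need only consider a set $O(S,v)$. Choose a
positive integer $m$ that clears the denominators in the affine pieces of
$\lambda_v$. Let $g_S=\min(1,m\lambda_v)$ on $Q_S$, and assign the zero function
to every other $d$-shape. This is a McNaughton family of depth $d$, because
$v\neq e_S$ when $S$ is plain. By what we have just proved it defines an element
of $\Free_n$, and by $(\dagger)$ that element has support $O(S,v)$.

\smallskip\noindent
{\em Terms give families.} Let $t$ be a term. By Lemma~\ref{lma:local}{\em(i)},
there are only finitely many functions $s_U$ with $s$ a subterm of $t$, and they
are McNaughton functions. Choose $\Sigma$ so that each $s_U$ is affine on the
simplices in $Q_U$. We show by induction on $d$ that the support of a subterm of
height at most $d$ is a union of members of $\cO_d$. Along the way we show that a
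subterm of height at most $d+1$ is defined by a family of depth $d$, which gives
the theorem. Variables and constants have height $0$, so the base case is clear.

Let $s$ be a subterm of height at most $d+1$. By the inductive hypothesis,
$\Sh_d(U)$ determines which proper subterms of $s$ vanish on $U$. So $s_U$ is the
same function for all $U$ of shape $S$ on which $s$ vanishes. Call this function
$g_S$, taking $g_S=0$ if there is no such $U$. If there is such a $U$ and $S$ is
plain, then by Lemma~\ref{lma:plain}{\em(i)} there is a plain one, and so
$g_S(e_S)=0$ by Lemma~\ref{lma:local}{\em(ii)}. Thus $(g_S)$ is a McNaughton
family, and it defines $s$.

As $g_S$ is non-negative and affine on simplices, $g_S(a)>0$ iff $a\in\St(v)$ for
some vertex $v\in Q_S$ with $g_S(v)>0$. By $(\dagger)$, the support of $s$ is the
union of the sets $O(S,v)$ with $g_S(v)>0$. All of these belong to $\cO_{d+1}$,
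which completes the induction.
\Done

Without disjunction, the depth can be fixed in advance.

\begin{Theorem}\label{thm:depth}
For $\cH$, chains in $W_n$ have at most $n$ nodes and every element of $\Free_n$
is defined by a family of depth $n-1$. For $\cH_1$, the corresponding numbers are
$n+1$ and $n$.
\end{Theorem}
\Proof
Let the {\em rank} of a finite up-set be the number of the functions
$x_1,\ldots,x_n$, together with $1$ in the case of $\cH_1$, that do not vanish on
it. By the definition of $W_n$, adding a node $(V,a)$ to $V$ raises the rank. This
bounds the chains. It also shows that the first component of a node has rank at
most $n-1$ for $\cH$ and at most $n$ for $\cH_1$. The shape determines the rank,
so it is now enough to prove that up-sets $U$ and $U'$ of rank at most $r$ with
the same $r$-shape have the same $d$-shape for all $d$.

If $r=0$, both are empty. Assume the claim for $r$, and let $U$ and $U'$ have rank
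at most $r+1$ and the same $(r+1)$-shape. They meet the same members of $\cO_0$.
Suppose that $U$ meets $O(S,v)$, where $S$ is a $d$-shape. Then $U$ has a node
$(V,a)$ with $\Sh_d(V)=S$ and $a\in\St(v)$, and $V$ has rank at most $r$. The
shape $T=\Sh_r(V)$ is plain iff $S$ is, so $O(T,v)\in\cO_{r+1}$. As $U$ meets this
set, so does $U'$. Hence $U'$ has a node $(V',a')$ with $\Sh_r(V')=T$ and
$a'\in\St(v)$. By the inductive hypothesis $\Sh_d(V')=S$, so $U'$ meets $O(S,v)$.
The claim follows by symmetry.
\Done

\begin{Remark}
For $\cH$ and $\cH_1$, the shapes can be listed from $\Sigma$. Replace each label,
recursively, by the barycentre of the smallest simplex containing it. This maps
$W_n$ onto a finite up-set of $W_n$ and, by induction on $d$, it preserves
$d$-shapes.
\end{Remark}

\begin{Example}\label{eg:two}
Consider the free hoop on $x$ and $y$. The maximal nodes of $W_2$ are the points of
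the square other than the origin. Below each non-empty finite set $U$ of these
points on the $x$-axis there is a node with label $(1,b)$ for each $b\in(0,1]$,
and symmetrically for the $y$-axis. There are no other nodes. An element of the
free hoop is given by:
\begin{itemize}
\item a McNaughton function $g$ on the square with $g(0,0)=0$;
\item for each such $U$ on which $g$ vanishes, a McNaughton function $g_U$ of one
variable with $g_U(0)=0$.
\end{itemize}
The only constraint is that, for each axis, there be finitely many rational
intervals, open in $(0,1]$, such that $g_U$ depends only on which of them $U$
meets. So a term can test whether $U$ meets $(\frac13,\frac12)$. No term can test
whether $U$ contains $\frac12$, since $\{\frac12+\epsilon\}$ and
$\{\frac12,\frac12+\epsilon\}$ meet the same intervals when $\epsilon$ is small.
\end{Example}

\subsection{Application: a fixed number of variables}

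\begin{Theorem}\label{thm:complexity}
For hoops and for bounded hoops, validity of identities in $n$ variables is
decidable in polynomial time if $n=1$, and is coNP-complete for each fixed
$n\ge2$.
\end{Theorem}
\Proof
It is enough to consider identities $t=0$. Let $m$ be the length of $t$.

\smallskip\noindent
{\em Membership in coNP.} Suppose that $t(w)\neq0$ for some $w\in W_n$. Select
$w$. For each selected node $u$ and each subterm $s$ that does not vanish above
$u$, select a node above $u$ at which $s\neq0$. By Theorem~\ref{thm:depth}, at most
$1+m+\cdots+m^n$ nodes are selected. They form a model under the inherited order
and labels. Working downwards and using Lemma~\ref{lma:local}{\em(i)}, we see that
every subterm keeps its value at every selected node.

So to refute $t=0$ we guess a poset of this size. For each node and each subterm,
we guess whether the value is $0$ and which affine piece of the outermost
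operation applies. The guesses are realised by a model iff a system of strict and
non-strict linear inequalities of polynomial size is solvable, and this can be
checked in polynomial time.

\smallskip\noindent
{\em Hardness with two variables $x$ and $z$.} Write $ix$ for the sum of $i$
copies of $x$, and for $i\ge1$ put
\[
b_i=(ix\to(i+1)x)\to((i-1)x\to ix).
\]
In $[0,1]$ at $x=1/j$, where $j$ is a positive integer, $ix\to(i+1)x$ is $1/j$ if
$i<j$ and is $0$ otherwise. So $b_i(1/j)\neq0$ iff $i=j$.

Let $C_1,\ldots,C_q$ be clauses with three literals each in the propositional
letters $P_1,\ldots,P_k$. Say that $P_i$ is true at a node of a finite model if
$b_i$ does not vanish above that node. Define terms of polynomial length by:
\begin{gather*}
[P_i]=z\Res b_i,\qquad[\neg P_i]=[P_i]\to z,\\
f_C=[\ell_1]\to[\ell_2]\to[\ell_3]\to z\quad\text{for }C=\ell_1\vee\ell_2\vee\ell_3,\\
t=f_{C_1}\to\cdots\to f_{C_q}\to z.
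\end{gather*}
By Lemma~\ref{lma:cases}, $f_C$ is the restriction of $z$ to its critical nodes
where $C$ is false, and $t$ is the restriction of $z$ to its critical nodes where
all the clauses are true. So if the clauses are unsatisfiable, $t=0$ is valid by
(F2). Conversely, given a satisfying assignment, take a maximal node with $x=1/j$
and $z=0$ for each true letter $P_j$, and below them a node with $x=z=1$. This last
node is critical for $z$ and realises the assignment, so $t=1$ there.

\smallskip\noindent
{\em One variable.} Every node of $W_1$ has the form $(\emptyset,a)$ or, for
$\cH_1$, the form $(U,a)$ with $U=\{(\emptyset,0)\}$. By
Lemma~\ref{lma:local}{\em(i)}, we have to test whether at most two terms in one
variable, of length at most $m$, vanish on $[0,1]$. Their affine pieces have
integer coefficients and slopes of absolute value at most $m$. So their
breakpoints are rationals with denominators at most $2m$, and it suffices to
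evaluate them at all such rationals in $[0,1]$.
\Done

\begin{Remark}
Fixing $n$ is a real gain unless NP equals PSPACE. Let $b$ be an implicational
formula in $x_1,\ldots,x_k$, let $e=\sum_i(x_i\to x_i+x_i)$, and let $z$ be a new
variable. The term $e$ vanishes on a finite model iff the $x_i$ take only the
values $0$ and $1$, i.e., iff they form an ordinary Kripke model. By
Lemma~\ref{lma:cases}, $(z\Res e)\to(z\Res b)=0$ is therefore valid in $\cV$ iff
$b$ is intuitionistically valid. The latter problem is PSPACE-complete~\cite{Sta}.
\end{Remark}

\section{Amalgamation and Interpolation}\label{sec:amalg}

A variety has the {\em amalgamation property} if, whenever $\VA$ is a subalgebra
of both $\VB$ and $\VC$, there are embeddings of $\VB$ and $\VC$ in some member of
the variety that agree on $\VA$. Maksimova~\cite{Mak} amalgamates Heyting algebras
using pairs of prime filters that agree on the common subalgebra. We will use
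pairs of points. The difficulty is that two points must now agree on their ideals
and values as well as on their kernels. Lemma~\ref{lma:res} lets us recover the
ideal of a point from its kernel and one critical element.

\subsection{Matching Points}

Composing $h_p$ with an embedding of MV-chains gives a point with the same ideal
and kernel. We call this {\em enlarging the chain} of $p$.

\begin{Lemma}\label{lma:unique}
Let $p$ and $q$ be points of $\VA$ with $K_p=K_q$, and let $c$ be critical at both.
Then $I_p=I_q$, and the two chains can be enlarged to a common chain so that
$h_p=h_q$.
\end{Lemma}
\Proof
For any $b$ we have $c\Res b\le c$, so $c\Res b\in I_p$. Lemma~\ref{lma:res} then
shows that $b\in I_p$ iff $c\Res b\in K_p$. The same holds for $q$, so $I_p$ and
$I_q$ are the same ideal $I$.

On $I$, the functions $h_p$ and $h_q$ are hoop homomorphisms with the same kernel.
So $\theta(h_p(a))=h_q(a)$ defines a hoop isomorphism $\theta$ from $S=h_p(I)$ to
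$h_q(I)$. Since $1$ is the only non-zero idempotent in an MV-chain, $1\in S$ iff
$1\in\theta(S)$. If $1\in S$, then $\theta$ is an isomorphism of MV-subchains. If
$1\notin S$, then for $s,t\in S$ we have $s+t<1$, whence:
\[
s<1-t,\qquad s+(1-t)=1-(s\to t),\qquad(1-s)+(1-t)=1.
\]
The same holds for $\theta(S)$. So $S\cup\{1-s\mid s\in S\}$ is an MV-subchain, and
$\theta(1-s)=1-\theta(s)$ extends $\theta$ to an isomorphism of MV-subchains. In
either case, amalgamate $\VM_p$ and $\VM_q$ along $\theta$ using (F4). Then $h_p$
and $h_q$ agree on $I$, and both are $1$ outside $I$.
\Done

Now let $\VA$ be a subalgebra of $\VB$ and of $\VC$. We say that a point $p$ of
$\VB$ and a point $q$ of $\VC$ {\em match} if they restrict to the same point of
$\VA$. That is, $\VM_p=\VM_q$, $I_p\cap A=I_q\cap A$, and $h_p=h_q$ on $A$.

\begin{Lemma}\label{lma:extend}
Let $\VA$ be finitely generated, let $p$ be a point of $\VB$, and let $J$ be an
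ideal of $\VC$ with $J\cap A\subseteq K_p$. Then, after its chain is enlarged, $p$
matches a point $q$ of $\VC$ with $J\subseteq K_q$.
\end{Lemma}
\Proof
Put $I=I_p\cap A$ and $K=K_p\cap A$, and let $J'$ be the ideal of $\VC$ generated
by $J\cup K$. If $a\in A$ and $a\le k+j$ with $k\in K$ and $j\in J$, then
$k\to a\in J\cap A\subseteq K$, so $a\in K$. Thus $J'\cap A=K$.

\Case{i} $I=K$. Here $h_p$ is $1$ on $A\setminus K$. Let $P$ be maximal among the
ideals of $\VC$ with $J'\subseteq P$ and $P\cap A=K$. Put $I_q=P$ and
$\VM_q=\VM_p$, and let $h_q$ be $0$ on $P$ and $1$ elsewhere. Everything required
of $q$ is immediate except that $h_q$ preserves $\sqcap$, when that is in the
signature. Suppose that $c,c'\notin P$ but $c\sqcap c'\in P$. By maximality, there
are $a,a'\in A\setminus K$, $k\in P$ and $m\ge1$ with $a\le k+mc$ and
$a'\le k+mc'$. As $+$ distributes over $\sqcap$, we have:
\[
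a\sqcap a'\le k+(mc\sqcap mc')\le k+2m(c\sqcap c')\in P.
\]
So $a\sqcap a'\in K$, which is impossible since $h_p(a\sqcap a')=1$.

\Case{ii} $I\neq K$. By (P1)--(P3), $h_p(A)$ lies in the MV-chain generated by the
values of the generators of $\VA$. It therefore lies in a finitely generated
ordered abelian group, and such a group has only finitely many archimedean
classes. Choose $c\in I\setminus K$ with the class of $h_p(c)$ as small as
possible. Then for each $a\in A\setminus K$ there is $m$ with
$h_p(ma)\ge h_p(c)$. As $ma\to c\in I$, (P3) gives $ma\to c\in K$. Hence any ideal
of $\VC$ that contains $K$ and omits $c$ meets $A$ in exactly $K$.

By Lemma~\ref{lma:exist}, there is a point $q$ of $\VC$ with $J'\subseteq K_q$ at
which $c$ is critical. We have just seen that $K_q\cap A=K$. Applying
Lemma~\ref{lma:unique} to the restrictions of $p$ and $q$ to $\VA$, we can enlarge
the two chains so that $p$ and $q$ match.
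\Done

\subsection{The Amalgamation Theorem}

\begin{Theorem}\label{thm:ap}
The varieties $\cH$, $\cH_1$, $\cG$ and $\cG_1$ have the amalgamation property.
\end{Theorem}
\Proof
An amalgam of $\VB$ and $\VC$ over $\VA$ is a model of the axioms of $\cV$, the
diagrams of $\VB$ and $\VC$, and the equations identifying the two names of each
element of $A$. Any finitely many of these sentences hold in an amalgam over a
suitable finitely generated subalgebra of $\VA$. So by compactness we may assume
that $\VA$ is finitely generated.

Let $W$ comprise the matching pairs $(p,q)$ such that some element is critical at
$p$ or at $q$. The common chain can always be cut down to the one generated by the
values of $h_p$ and $h_q$, so we may take $W$ to be a set of representatives.
Define:
\[
(p,q)<(p',q')\quad\text{iff}\quad I_p\subseteq K_{p'}\text{ and }I_q\subseteq K_{q'}.
\]
This relation is transitive because the kernel of a point is contained in its
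ideal, and it is irreflexive because there is a critical element. Let
$\VD=\VP(W)$, where the chain at $(p,q)$ is $\VM_p$. Lemmas~\ref{lma:exist}
and~\ref{lma:extend} together give the following.
\begin{itemize}
\item[$(*)$] If $I$ and $J$ are ideals of $\VB$ and $\VC$ with $I\cap A=J\cap A$,
and $b\in B\setminus I$, then there is $(p',q')\in W$ with $I\subseteq K_{p'}$ and
$J\subseteq K_{q'}$ such that $b$ is critical at $p'$.
\end{itemize}

For $b\in B$, define $\beta(b)(p,q)=h_p(b)$. If $\beta(b)$ does not vanish above
$(p,q)$, then $b\notin I_p$ and so $h_p(b)=1$. Hence $\beta(b)\in D$. By (P1),
$\beta$ preserves the operations other than $\to$. We compare $\beta(a\to b)$ with
$\beta(a)\to\beta(b)$ at a node $(p,q)$.

\Case{i} $a\to b\in I_p$. At every node $(p',q')$ above $(p,q)$ we have
$a\to b\in K_{p'}$, so $h_{p'}(a)\ge h_{p'}(b)$ by (P3). Hence both values are
$h_p(a)\to h_p(b)$.

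\Case{ii} $a\to b\notin I_p$. Applying $(*)$ to $I_p$, $I_q$ and $a\to b$, we get
a node $(p',q')$ above $(p,q)$ with $h_{p'}(a)<h_{p'}(b)$. Hence both values are
$1$.

\smallskip
So $\beta$ is a homomorphism. By $(*)$ with $I=J=\{0\}$, its kernel is $\{0\}$, so
it is an embedding. Symmetrically, $\gamma(c)(p,q)=h_q(c)$ defines an embedding of
$\VC$ in $\VD$. As the pairs in $W$ match, $\beta$ and $\gamma$ agree on $A$.
\Done

\begin{Corollary}\label{cor:cgbl}
The variety of all commutative GBL-algebras, integral or not, has the amalgamation
property.
\end{Corollary}
\Proof
Galatos and Tsinakis~\cite{GT} show that a GBL-algebra is the internal direct
product of the lattice-ordered group of its invertible elements and the integral
GBL-algebra of its integral elements. Both factors are defined by equations, so
embeddings respect them. Amalgamate the first factors using the amalgamation
property of abelian lattice-ordered groups~\cite{Pie}, amalgamate the second
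factors using Theorem~\ref{thm:ap}, and take the product.
\Done

\begin{Corollary}[Deductive interpolation]\label{cor:dip}
In each of the four varieties, if $s\vdash t$, then there is a term $r$ in the
variables common to $s$ and $t$ such that $s\vdash r$ and $r\vdash t$.
\end{Corollary}
\Proof
This is the usual argument (see~\cite{MMT}). In the free algebra on the common
variables, let $K$ be the ideal of those $r$ with $s\vdash r$, and let $\VA$ be the
quotient by $K$. Let $\VB$ be the free algebra on the variables of $s$ modulo the
ideal generated by $s$. Let $\VC$ be the free algebra on the variables of $t$
modulo the ideal generated by $K$, which is the down-set generated by $K$. Then
$\VA$ embeds in both. In an amalgam $s=0$, so $t=0$. Hence $t=0$ in $\VC$, i.e.,
$t\le r$ for some $r\in K$.
\Done

\subsection{Failure of Uniform Interpolation}

In intuitionistic logic~\cite{Pit}, and in the logic of Wajsberg hoops~\cite{Ugo},
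the interpolant can be chosen to depend only on $s$ and on the set of common
variables. This fails in all four of our varieties. The reason is visible in
Example~\ref{eg:two}: a term cannot test whether one particular value occurs
above a node. An auxiliary variable, however, can force that value to occur.

\begin{Theorem}
Let
\[
s=(y\to y+y)+(x\to y)+(y\Res x)+((z\Res y)\to z).
\]
In each of the four varieties, for every term $r(x,z)$ with $s\vdash r$ there is a
term $t(x,z)$ with $s\vdash t$ and $r\nvdash t$.
\end{Theorem}
\Proof
For $m\ge1$, let $k_m(x)$ be a hoop term that defines $\max(0,mx-m+1)$ in $[0,1]$,
and put $t_m=(z\Res k_m)\to z$.

We first show that $s\vdash t_m$. Take a finite model on which $s$ vanishes and a
critical node $w$ of $z$. By Lemma~\ref{lma:cases} and the fourth summand of $s$,
$y$ does not vanish above $w$, so $y$ has a critical node $u>w$. The first summand
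gives $y(u)=1$, the second gives $x(u)=1$, and the third shows that $x$ vanishes
above $u$. Hence $k_m$ has the value $1$ at $u$. So $k_m$ does not vanish above
any critical node of $z$, whence $z\Res k_m=z$ and $t_m$ vanishes. By (F2),
$s\vdash t_m$.

Now let $s\vdash r(x,z)$. By continuity, we can choose $\epsilon\in(0,1)$ so that
every subterm of $r$ that is non-zero in $[0,1]$ at $(x,z)=(1,0)$ is also non-zero
at $(1-\epsilon,0)$. Consider the model with a node $w$ below two incomparable
nodes $u$ and $u'$, with the following values of $(x,y,z)$:
\[
w:(1,1,1),\qquad u:(1,1,0),\qquad u':(1-\epsilon,0,0).
\]
Each summand of $s$ vanishes on this model, so $r$ does too. By the choice of
$\epsilon$, the same subterms of $r$ vanish on $\{u'\}$ as on $\{u,u'\}$. By
Lemma~\ref{lma:local}{\em(i)}, $r$ therefore vanishes on the model $\{w,u'\}$. But
if $m\ge1/\epsilon$, then $k_m$ is $0$ at $u'$, so in this smaller model
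$z\Res k_m=0$ and $t_m(w)=1$. Hence $r\nvdash t_m$.
\Done

Thus, in the algebra presented by $s=0$, the subalgebra generated by $x$ and $z$
is not finitely presented. So none of the four varieties is coherent in the sense
of~\cite{KM}.

\section{Concluding Remarks}

A hoop term behaves continuously, as in {\L}ukasiewicz logic, at each node of a
Kripke model, and it depends on the nodes above only through finitely many
yes-or-no questions. Theorem~\ref{thm:free} says which questions can be asked and
shows that a term can respond to the answers in any way at all, subject to one
condition at a corner of the cube. The term $z\Res y$ that makes this possible
also recovers the ideal of a point from its kernel and a critical element, and so
leads to amalgamation.

Our proof of interpolation uses compactness and gives no bound on the size of an
interpolant. Finding such a bound, perhaps by way of an analytic calculus for
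$\LLm$, is a natural next problem. Another is to determine which varieties of
hoops have the amalgamation property, extending the classification for basic
hoops in~\cite{FS}.

\begin{thebibliography}{99}\small

\bibitem{AM} P.~Aglian\`o and F.~Montagna. Varieties of BL-algebras I: general
properties. {\em J. Pure Appl. Algebra}, 181:105--129, 2003.

\bibitem{AP} P.~Aglian\`o and G.~Panti. Geometrical methods in Wajsberg hoops.
{\em J. Algebra}, 256:352--374, 2002.

\bibitem{AB} S.~Aguzzoli and S.~Bova. The free $n$-generated BL-algebra.
{\em Ann. Pure Appl. Logic}, 161:1144--1170, 2010.

\bibitem{AO} R.~Arthan and P.~Oliva. On pocrims and hoops. arXiv:1404.0816, 2014.

\bibitem{Bel} F.~Bellissima. Finitely generated free Heyting algebras.
{\em J. Symbolic Logic}, 51:152--165, 1986.

\bibitem{BB} J.~Berman and W.~J. Blok. Free {\L}ukasiewicz and hoop residuation
algebras. {\em Studia Logica}, 77:153--180, 2004.

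\bibitem{BF} W.~J. Blok and I.~M.~A. Ferreirim. On the structure of hoops.
{\em Algebra Universalis}, 43:233--257, 2000.

\bibitem{BM} S.~Bova and F.~Montagna. The consequence relation in the logic of
commutative GBL-algebras is PSPACE-complete. {\em Theoret. Comput. Sci.},
410:1143--1158, 2009.

\bibitem{CDM} R.~Cignoli, I.~M.~L. D'Ottaviano and D.~Mundici. {\em Algebraic
Foundations of Many-Valued Reasoning}. Kluwer, 2000.

\bibitem{Fus} W.~Fussner. Poset products as relational models.
{\em Studia Logica}, 110:95--120, 2022.

\bibitem{FS} W.~Fussner and S.~Santschi. Interpolation in H\'ajek's basic logic.
{\em Ann. Pure Appl. Logic}, 176:103615, 2025.

\bibitem{GT} N.~Galatos and C.~Tsinakis. Generalized MV-algebras.
{\em J. Algebra}, 283:254--291, 2005.

\bibitem{JM09} P.~Jipsen and F.~Montagna. The Blok--Ferreirim theorem for normal
GBL-algebras and its application. {\em Algebra Universalis}, 60:381--404, 2009.

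\bibitem{JM10} P.~Jipsen and F.~Montagna. Embedding theorems for classes of
GBL-algebras. {\em J. Pure Appl. Algebra}, 214:1559--1575, 2010.

\bibitem{Koh} P.~K\"ohler. Brouwerian semilattices. {\em Trans. Amer. Math. Soc.},
268:103--126, 1981.

\bibitem{KM} T.~Kowalski and G.~Metcalfe. Uniform interpolation and coherence.
{\em Ann. Pure Appl. Logic}, 170:825--841, 2019.

\bibitem{KS} T.~Kowalski and K.~S{\l}omczy\'nska. A generic construction of free
algebras in varieties of Hilbert algebras and Brouwerian semilattices.
arXiv:2607.18852, 2026.

\bibitem{LOR} A.~Lewis-Smith, P.~Oliva and E.~Robinson. Kripke semantics for
intuitionistic {\L}ukasiewicz logic. {\em Studia Logica}, 109:313--339, 2021.

\bibitem{Mak} L.~L. Maksimova. Craig's theorem in superintuitionistic logics and
amalgamable varieties of pseudo-Boolean algebras. {\em Algebra and Logic},
16:427--455, 1977.

\bibitem{McN} R.~McNaughton. A theorem about infinite-valued sentential logic.
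{\em J. Symbolic Logic}, 16:1--13, 1951.

\bibitem{MMT} G.~Metcalfe, F.~Montagna and C.~Tsinakis. Amalgamation and
interpolation in ordered algebras. {\em J. Algebra}, 402:21--82, 2014.

\bibitem{Mon} F.~Montagna. Interpolation and Beth's property in propositional
many-valued logics: a semantic investigation. {\em Ann. Pure Appl. Logic},
141:148--179, 2006.

\bibitem{Mun} D.~Mundici. Free products in the category of abelian $\ell$-groups
with strong unit. {\em J. Algebra}, 113:89--109, 1988.

\bibitem{Pie} K.~R. Pierce. Amalgamations of lattice ordered groups.
{\em Trans. Amer. Math. Soc.}, 172:249--260, 1972.

\bibitem{Pit} A.~M. Pitts. On an interpretation of second order quantification in
first order intuitionistic propositional logic. {\em J. Symbolic Logic},
57:33--52, 1992.

\bibitem{Sta} R.~Statman. Intuitionistic propositional logic is polynomial-space
complete. {\em Theoret. Comput. Sci.}, 9:67--72, 1979.

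\bibitem{Ugo} S.~Ugolini. The polyhedral geometry of Wajsberg hoops.
arXiv:2201.07009, 2022.

\end{thebibliography}

\end{document}
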